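\documentclass[preprint,prd,noshowpacs]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}

\title{Uniqueness and non-uniqueness of static black holes in 2+1 gravity with a real scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study static solutions of $2+1$ gravity coupled to a real scalar field with the Liouville potential $V\propto-e^{-2\alpha\sqrt{\kappa}\phi}$, $0<\alpha<\sqrt2$, without assuming any spatial symmetry. The exact radial solution of Schmidt and Singleton is the ground state for $\alpha=1$. We prove that this coupling is the exact threshold for black hole uniqueness: (i) for $\alpha\le1$ every regular static black hole which approaches the ground state is circularly symmetric, and is given in closed form; (ii) for each $\alpha>1$ there is a family of such black holes without circular symmetry. For all $\alpha$ the only regular solution without a horizon is an explicit soliton. A by-product of (ii) is an existence proof for non-uniform black strings in vacuum general relativity in every dimension from five upwards.
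\end{abstract}

\maketitle

\section{Introduction}

Gravity in $2+1$ dimensions has no local degrees of freedom, and its static black holes with a negative cosmological constant \cite{btz} have constant curvature. A scalar field restores one degree of freedom. It then becomes a real question whether a static black hole has to be round, as it does in $3+1$ dimensional vacuum gravity \cite{israel}.

Schmidt and Singleton \cite{ss} found the exact solution
\begin{equation}\label{ss}
ds^2=r^2dt^2-dr^2-r^2d\theta^2,\qquad \phi=\frac{1}{\sqrt\kappa}\ln r
\end{equation}
for the potential $V=-e^{-2\sqrt\kappa\phi}/2\kappa$, where $\kappa$ is the gravitational coupling. It has a naked singularity at $r=0$. This potential is the case $\alpha=1$ of the family
\begin{equation}\label{pot}
V(\phi)=-\frac{\lambda}{2\kappa}\,e^{-2\alpha\sqrt\kappa\phi},\qquad \lambda>0,\quad 0<\alpha<\sqrt2 .
\end{equation}
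Circular black holes for \eqref{pot} were given by Chan and Mann \cite{cm}, and in all dimensions by Chamblin and Reall \cite{cr}. For $\alpha=1$ they are conformal to the two-dimensional string black hole \cite{witten} times a circle. Further exact solutions can be found in \cite{charmousis,garcia}. In these works a spatial symmetry is part of the ansatz.

Less is known without that symmetry. Gubser and Ozakin \cite{go} searched numerically for static linear perturbations of Gregory-Laflamme type \cite{gl}. They found them for $\alpha>1$, where the specific heat is negative, and found none for $\alpha<1$. At the non-linear level, Harvie and Wang \cite{hw} proved uniqueness of the toroidal Kottler black hole in $3+1$ dimensions. By dimensional reduction this covers the single value $\alpha^2=1/2$, under their fall-off conditions. The values $\alpha^2=1+1/m$, $m=2,3,\dots$, describe vacuum black strings in $m+3$ dimensions. Non-uniform strings have been studied by formal perturbation theory and numerically \cite{gubser,wiseman,sorkin}, but we know of no proof that they exist. For recent work on uniqueness when the circle is small see \cite{apw}.

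In this article we settle the uniqueness question for the full non-linear equations and the whole range \eqref{pot}. With the definitions of the next section, the results are as follows.
\begin{enumerate}
\item[(i)] {\it For $0<\alpha\le1$, every regular static black hole asymptotic to the ground state is one of the circular solutions \eqref{bh}. For $\alpha=1$ the asymptotic condition may be replaced by connectedness of the horizon and completeness of $e^{-2\sqrt\kappa\phi}$ times the spatial metric.}
\item[(ii)] {\it For $1<\alpha<\sqrt2$, there is a one-parameter family of regular static black holes, asymptotic to the ground state, which are not circularly symmetric.}
\item[(iii)] {\it For $0<\alpha<\sqrt2$, every regular static solution without a horizon which is asymptotic to the ground state is the soliton \eqref{soliton}.}
\end{enumerate}
The circular solutions are not new. The content of (i) and (iii) is that there are no others.

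\section{General discussion of static $2+1$ dimensional space-times}

We write $ds^2=N^2dt^2-h$, where $N$, $\phi$ and the Riemannian metric $h$ live on a connected oriented surface $\Sigma$. Put
\[
\psi=\sqrt\kappa\,\phi,\qquad \beta=1-\alpha^2,\qquad \gamma=2-\alpha^2,\qquad U=\lambda e^{-2\alpha\psi},\qquad E=|\nabla\psi|^2 .
\]
A shift of $\psi$ lets us fix $\lambda=\gamma/\alpha^4$. In terms of the Riemannian metric $g=N^2d\tau^2+h$ the field equations are
\begin{equation}\label{field}
{\rm Ric}_g=d\psi\otimes d\psi-Ug,\qquad \Delta_g\psi=\alpha U .
\end{equation}
Derivatives without a subscript refer to $h$. Eliminating the curvature of $h$ gives
\begin{equation}\label{hess}
\nabla^2N=N\left[\tfrac12(U+E)\,h-d\psi\otimes d\psi\right],\qquad \Delta N=UN .
\end{equation}
If we set
\[
n=\ln N,\qquad u=n-\psi/\alpha ,
\]
then $\Delta_gn=U$, and so
\begin{equation}\label{harm}
\Delta_gu=\Delta u+\nabla n\cdot\nabla u=0 .
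\end{equation}

We call a solution {\it regular} if $\Sigma$ is complete with compact, possibly empty, boundary, $N$ vanishes exactly on the boundary, and each boundary component is a non-degenerate horizon. The last condition means that $|\nabla N|=\kappa_H$ is a positive constant there, and that $g$ and $\psi$ extend smoothly when $\tau$ has period $2\pi/\kappa_H$. Different components may have different $\kappa_H$. A {\it black hole} is a regular solution with non-empty boundary.

The {\it ground state} is
\begin{equation}\label{ground}
N=r^{1/\alpha^2},\qquad \psi=\alpha^{-1}\ln r,\qquad h_0=dr^2+r^{2/\alpha^2}d\theta^2 ,
\end{equation}
with any period for $\theta$. For $\alpha=1$ this is \eqref{ss}. A solution is {\it asymptotic to the ground state} if the complement of a compact set in $\Sigma$ is a cylinder $r>r_0$ on which
\[
n-\alpha^{-2}\ln r,\qquad \psi-\alpha^{-1}\ln r,\qquad r^{-2}(h-h_0)
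\]
tend to zero together with their first covariant derivatives. Norms and derivatives here are those of the constant curvature metric $\hat h=r^{-2}h_0$. No rate of decay is required.

Let us first recover the circular black holes. For $h=dx^2+B(x)^2d\theta^2$, with $N(0)=0$, the equations are
\[
(BN')'=(NB')'=\alpha^{-1}(NB\psi')'=UNB,\qquad 2N'B'=NB(\psi'^2+U).
\]
Thus $NB(\ln B-\psi/\alpha)'$ is constant, and it vanishes at $x=0$. With $r=e^{\alpha\psi}$ we may therefore take $B=r^{1/\alpha^2}$ and $N=Be^u$. The constraint and the scalar equation become
\[
2\alpha^2rr'u'=\gamma(1-r'^2),\qquad r''+r'u'=\frac{\gamma(1-r'^2)}{\alpha^2r}.
\]
Hence $r''=r'u'$, and $r'=e^u$ after rescaling $t$. Then $F=r'^2$ obeys $\alpha^2r\,dF/dr=\gamma(1-F)$, which gives the solution of \cite{cm,cr},
\begin{equation}\label{bh}
ds^2=r^{2/\alpha^2}\left(F\,dt^2-d\theta^2\right)-\frac{dr^2}{F},\qquad F=1-\left(\frac{r_h}{r}\right)^{\gamma/\alpha^2},\qquad \psi=\frac{\ln r}{\alpha}.
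\end{equation}
Its surface gravity is $\kappa_H=\gamma\,r_h^{\beta/\alpha^2}/2\alpha^2$. Exchanging the roles of $\tau$ and $\theta$, as in \cite{hm}, gives the soliton
\begin{equation}\label{soliton}
ds^2=r^{2/\alpha^2}\left(dt^2-F\,d\theta^2\right)-\frac{dr^2}{F},\qquad \psi=\frac{\ln r}{\alpha},
\end{equation}
which is smooth when $\theta$ has period $4\pi\alpha^2r_h^{-\beta/\alpha^2}/\gamma$.

Statement (iii) now follows quickly. Without a horizon, \eqref{harm} and $u\to0$ force $u=0$. Then $\psi=\alpha n$, and \eqref{hess} says that the Hessian of $N^{1+\alpha^2}$ is proportional to $h$. The gradient of this function, turned through a right angle, is therefore a Killing field, and it vanishes where $N$ is smallest. So $\Sigma$ is a rotationally symmetric plane. The integration above, with $N$ and $B$ exchanged, gives \eqref{soliton}.

For black holes we need a gradient bound:
\begin{equation}\label{EU}
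E\le U\qquad\text{if }\alpha\le1\text{ and the solution is asymptotic to the ground state.}
\end{equation}
At infinity $E/U\to\alpha^2/\gamma\le1$. If \eqref{EU} failed, $E/U$ would have a maximum greater than $1$ at a smooth point of $g$, possibly on a horizon. There $\nabla E=-2\alpha E\nabla\psi$, so $\nabla_g^2\psi$ has the eigenvalue $-\alpha E$. Its trace is $\alpha U$, whence
\[
|\nabla^2_g\psi|^2\ge\alpha^2E^2+\tfrac12\alpha^2(U+E)^2 .
\]
Bochner's formula reads $\frac12\Delta_gE=|\nabla_g^2\psi|^2+E^2-(1+2\alpha^2)UE$. At the maximum it gives
\[
E\,\Delta_g\ln(E/U)\ge(\gamma E-\alpha^2U)(E-U)>0,
\]
which is impossible.

By \eqref{hess} the eigenvalues of $\nabla^2N$ are $N(U\pm E)/2$, so $N$ is convex. Two horizon components would be joined by a shortest geodesic, along which $N$ would be convex, zero at the ends and positive in between. Hence the horizon is connected. Convexity along shortest geodesics from the horizon also gives $|\nabla N|\ge\kappa_H$ everywhere. Thus for $\alpha\le1$ the level sets of $N$ are circles which foliate $\Sigma$.

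\section{Uniqueness of the exact radial solution for $\alpha\le1$}

We begin with $\alpha=1$. In the string frame $\bar g=e^{-2\psi}g$, eq.~\eqref{field} gives ${\rm Ric}_{\bar g}=\nabla^2_{\bar g}\psi$, the equation of a steady gradient Ricci soliton. Suppose that the horizon is connected and $e^{-2\psi}h$ is complete. By the preceding section both conditions hold for black holes asymptotic to \eqref{ss}. With $\tau$ periodic, $\bar g$ is then smooth and complete.

A complete gradient soliton has a complete soliton vector field \cite{zhang}, so it generates a complete ancient Ricci flow. Every such flow in three dimensions has non-negative sectional curvature \cite{chen}. The surface $\tau\in\{0,\pi/\kappa_H\}$ is totally geodesic and is the double of $\Sigma$. Since $\Delta N>0$ in the interior, $\Sigma$ is not compact, and the double has at least two ends. By the splitting theorem it is a flat cylinder, so
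\[
\bar g=e^{2u}d\tau^2+dx^2+d\theta^2,
\]
with the horizon at $x=0$. The curvature of the $\tau\theta$ plane is $-e^{-u}\partial_\theta^2e^u\ge0$, so the periodic function $e^u$ is independent of $\theta$. Then $\partial_\theta^2\psi={\rm Ric}_{\bar g}(\partial_\theta,\partial_\theta)=0$, and $\psi$ is independent of $\theta$ too. The solution is circular and equals \eqref{bh}.

Now let $\alpha<1$, so that $\beta>0$. We will assign to each point the surface gravity of the circular black hole which matches the solution there, and show that this function is constant. Comparison with a model solution is familiar from \cite{bs,cs}. The use of a whole family of models to build a quadratic differential is in the spirit of Hopf's theorem and its extension in \cite{gm}.

Take a local complex coordinate with $h=e^{2\nu}|dz|^2$, write $\partial=\partial/\partial z$, and define in the interior of $\Sigma$
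\[
Y=\frac{U}{|\nabla n|^2},\qquad q=\frac{\partial u}{\partial n}.
\]
Here $q$ is the quotient of the two $z$-derivatives. It does not depend on the choice of $z$. Eqs.~\eqref{hess} and \eqref{harm} become
\begin{equation}\label{cx}
\partial\bar\partial n=(Y-1)|\partial n|^2,\qquad \partial\bar\partial u=-|\partial n|^2\,{\rm Re}\,q,\qquad
\partial^2n+(\partial n)^2-2\partial\nu\,\partial n=-(\partial\psi)^2 .
\end{equation}
Differentiating $Y=Ue^{2\nu}/4|\partial n|^2$ and using $\partial\psi=\alpha(1-q)\partial n$, we find
\begin{equation}\label{dY}
\partial Y=Y\left(\gamma-Y+\alpha^2q^2\right)\partial n .
\end{equation}

The first consequence concerns the mass function $\mu=N^\gamma(1/Y-1/\gamma)$, for which
\begin{equation}\label{dmu}
\partial\mu=-\frac{\alpha^2N^\gamma}{Y}\,\frac{(\partial u)^2}{\partial n}.
\end{equation}
Applying $\bar\partial$ and using \eqref{cx} shows that $|\Delta\mu|\le C|\nabla\mu|$ locally. So $\mu$ obeys the strong maximum and minimum principles. Since $\gamma<2$, $\mu\to+\infty$ at the horizon.

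Where $\mu>0$, that is where $Y<\gamma$, define $s\in(0,1)$ and $D>0$ by
\begin{equation}\label{sdef}
Y=(1-s)(\gamma+\alpha^2s)=\gamma-2\beta s-\alpha^2s^2,\qquad D=\beta+\alpha^2s .
\end{equation}
Our comparison function is
\begin{equation}\label{Sdef}
S=\frac1\gamma\ln T,\qquad T=\tfrac12|\nabla N|^\gamma s^\beta(\gamma+\alpha^2s).
\end{equation}
Setting $T=0$ where $\mu\le0$ makes $T$ continuous on $\Sigma$. At the horizon $Y=0$ and $s=1$, so $S$ is smooth up to the horizon and equals $\ln\kappa_H$ there. From \eqref{dY},
\begin{equation}\label{ds}
\partial s=-(Ys+\Theta)\,\partial n,\qquad \Theta=\frac{\alpha^2Y}{2D}(q^2-s^2).
\end{equation}
Because $|\nabla N|^2=\lambda N^{2\beta}e^{2\alpha^2u}/Y$, we have $dS=\beta\,dn+\alpha^2du+D\,ds/(sY)$. Inserting \eqref{ds} produces a perfect square:
\begin{equation}\label{dS}
\partial S=-\frac{\alpha^2}{2s}\,\frac{\omega^2}{\partial n},\qquad \omega=\partial u-s\,\partial n=(q-s)\,\partial n .
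\end{equation}
Eqs.~\eqref{cx} and \eqref{ds} give $\bar\partial\omega=|\partial n|^2\,[\bar\Theta-{\rm Re}(q-s)]$, and then
\[
\bar\partial\left(\frac{\omega^2}{s\,\partial n}\right)=\frac{|\partial n|^2}{s}\left[-|q-s|^2+\frac{\bar\Theta\,(q^2-s^2)}{s}\right].
\]
We arrive at the key identity
\begin{equation}\label{key}
\Delta S=|\nabla n|\,|\nabla S|\left(1-\frac{\alpha^2Y|q+s|^2}{2Ds}\right).
\end{equation}
In particular $S$ obeys the strong maximum principle wherever it is defined.

Next we show that $T$ has a limit at infinity. There $u\to0$ and $Y\to\gamma$. Take $\epsilon=\gamma-\frac14$. Near infinity
\[
\Delta_gN^{-\epsilon}=\epsilon(\epsilon-Y)|\nabla n|^2N^{-\epsilon}<0,
\]
so the maximum principle gives $u=O(N^{-\epsilon})$. Interior estimates for \eqref{harm} on unit balls of $\hat h$ give $|du|_{\hat h}=O(N^{-\epsilon})$. By \eqref{dmu},
\[
|d\mu|_{\hat h}=O(N^{\gamma-2\epsilon})=O(N^{-\beta-1/2}).
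\]
The circles $r={\rm const}$ have $\hat h$-length $O(N^\beta)$, and the radial length element is $d\ln r$. Hence $\mu$ tends to a constant $\mu_\infty$. Where $\mu>0$ we can write
\[
T=\frac{\gamma+\alpha^2s}{2}\left(\frac{\lambda e^{2\alpha^2u}}{Y}\right)^{\gamma/2}\left(\frac{\gamma Y\mu}{2\beta+\alpha^2s}\right)^{\beta}.
\]
So $T$ tends to a constant $T_\infty$, which is positive only if $\mu_\infty>0$.

Suppose that $T_\infty>\kappa_H^\gamma$. Then $\mu_\infty>0$, and the minimum principle gives $\mu>0$ everywhere. Choose a large level circle of $N$ and $\delta>0$ such that $S\ge\ln\kappa_H+\delta N^2$ on it. We have
\[
\Delta S\le|\nabla n||\nabla S|,\qquad \Delta N^2=2|\nabla N|^2+2UN^2>|\nabla n||\nabla N^2| .
\]
Therefore $S-\delta N^2$ has no interior minimum, and
\begin{equation}\label{lower}
S\ge\ln\kappa_H+\delta N^2
\end{equation}
between that circle and the horizon.

The horizon is a closed curve, so the restriction of $\psi$ to it has a critical point. The normal derivative of $\psi$ vanishes by regularity, so $\nabla\psi=0$ at this point. Along the normal geodesic leaving it,
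\[
|1-q|=\frac{N|\nabla\psi|}{\alpha|\nabla N|}=O(N^2),\qquad 1-s=O(N^2).
\]
By \eqref{dS}, $|\nabla S|=O(N^3)$ and $S-\ln\kappa_H=O(N^4)$ along this geodesic. This contradicts \eqref{lower}.

Hence $T_\infty\le\kappa_H^\gamma$, and the maximum principle gives $T\le\kappa_H^\gamma$ everywhere. Near the horizon $Y\to0$ and $q,s\to1$, so $S$ is subharmonic there by \eqref{key}. Also $q-s=O(N)$, so $\nabla S=0$ on the horizon by \eqref{dS}. Hopf's boundary point lemma now shows that $S$ attains its maximum in the interior. Thus $T$ is constant on $\Sigma$.

By \eqref{dS} this means $du=s\,dn$. Consequently $u$, $s$, $\psi$ and $|\nabla N|$ are functions of $N$ alone. In orthogonal coordinates $h=dN^2/|\nabla N|^2+B^2d\theta^2$, and $\Delta N=UN$ shows that $\partial_N\ln B$ is independent of $\theta$. The solution is circular, so it is \eqref{bh}. This completes the proof of (i).

\section{Black holes without circular symmetry for $\alpha>1$}

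For $\alpha>1$ the quantity $D$ in \eqref{sdef} changes sign, and the comparison breaks down. We now show that uniqueness really fails. Put $m=1/(\alpha^2-1)$, a real number greater than $1$. We perturb \eqref{bh} with $r_h=1$, and write $r=R^{m+1}$, so that $F=1-R^{1-m}$.

Following Harmark and Obers \cite{ho}, we use the harmonic function $u$ and its conjugate $v$ as coordinates:
\begin{equation}\label{ansatz}
g=e^{2n}d\tau^2+e^{2b}\left(e^{2n}du^2+dv^2\right),\qquad \psi=\alpha(n-u).
\end{equation}
Define $R(u)$ by $F=e^{2u}$, and let
\[
n=u+m\ln R+a,\qquad b=n-u-\eta+\ln(2\alpha^2/\gamma).
\]
The circular solution is $a=\eta=0$. With ${\cal E}={\rm Ric}_g-d\psi\otimes d\psi+Ug$ and $J=e^{2n+2b}$, one computes
\begin{align}
J{\cal E}^\tau_\tau&=JU-n_{uu}-(e^{2n}n_v)_v,\nonumber\\
J{\cal E}^v_v&=JU-b_{uu}-e^{2n}\left[b_{vv}+2n_{vv}+(2+\alpha^2)n_v^2\right],\label{comp}\\
{\cal E}_{uv}&=-n_{uv}+b_vn_u+b_un_v-\alpha^2(n_u-1)n_v .\nonumber
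\end{align}
Since $\Delta_gu=0$ identically, the scalar equation is equivalent to ${\cal E}^\tau_\tau=0$. We first solve ${\cal E}^\tau_\tau={\cal E}^v_v=0$ and return to the other components at the end.

In this section a dash denotes $d/du$. The background functions we need are
\[
A=1+m(\ln R)'=1+\frac2\gamma\left(R^{m-1}-1\right),\qquad P=A',\qquad W=\frac{4R^{2m}F}{(m-1)^2},\qquad c=\gamma A-\beta .
\]
They satisfy
\begin{equation}\label{bg}
P=\gamma A^2-2\beta A-\alpha^2=\frac{m(m-1)}{R^2}\,W,\qquad P'=2cP,\qquad W'=2AW .
\end{equation}
Also $\partial_u^2=W{\cal D}$, where ${\cal D}=R^{-m}\partial_RR^mF\partial_R$. Let $v=(m-1)\vartheta/2k$, where $\vartheta$ has period $2\pi$ and $k>0$ is a parameter. With $w=\gamma a-\eta$ we have $JU=Pe^{2w}$, and the two equations become
\begin{equation}\label{sys}
\begin{split}
{\cal F}_1&\equiv{\cal D}a+k^2(e^{2a}a_\vartheta)_\vartheta-m(m-1)R^{-2}\left(e^{2w}-1\right)=0,\\
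{\cal F}_2&\equiv{\cal D}\eta+k^2e^{2a}\left(\eta_{\vartheta\vartheta}-2a_{\vartheta\vartheta}-\alpha^2a_\vartheta^2\right)=0 .
\end{split}
\end{equation}

Let ${\cal C}$ be the smooth cigar with metric $dR^2/F+Fd\tau^2$, whose tip is the horizon $R=1$. On rotationally symmetric functions ${\cal D}=\Delta_{\cal C}+m\nabla\ln R\cdot\nabla$. Thus \eqref{sys} is an elliptic system on ${\cal C}\times S^1$, and no boundary condition is needed at the horizon.

We will use the theorem of Crandall and Rabinowitz \cite{crab}. Let ${\cal F}(k,x)$ be a smooth map between Banach spaces with ${\cal F}(k,0)=0$, and let $L_k$ be its linearization at $x=0$. Suppose that the kernel of $L_{k_*}$ is spanned by $x_*\ne0$, and that its range has codimension one and does not contain $(\partial_kL_k)x_*$ at $k=k_*$. Then ${\cal F}=0$ has a curve of solutions
\[
k=k_*+o(1),\qquad x=\varepsilon x_*+o(\varepsilon).
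\]

Consider a linear mode proportional to $\cos j\vartheta$, $j\ge1$, and put $\ell=jk$. The linearizations of $W{\cal F}_1$ and $W{\cal F}_2$ are
\[
f_1=a''-\ell^2Wa-2P(\gamma a-\eta),\qquad f_2=\eta''-\ell^2W(\eta-2a).
\]
We change variables, independently of $\ell$, to
\[
\xi=a/A,\qquad \sigma=a'+A\eta-ca .
\]
By \eqref{bg}, $\sigma'=f_1+\ell^2Wa+P(\gamma a-\eta)+A\eta'-ca'$. Differentiating once more, and separately eliminating $\eta$ from $f_1$, we obtain the triangular system
\begin{align}
W({\cal D}-\ell^2)\sigma&=f_1'-cf_1+Af_2,\label{tri1}\\
-W(H+\ell^2)\xi+\frac{2P}{A^2}\,\sigma&=\frac{f_1}{A},\qquad H=-{\cal D}-\frac{2\alpha^2P}{WA^2}.\label{tri2}
\end{align}
For integer $m$, $H$ is the master operator of Kol and Sorkin \cite{ks}. It is self-adjoint on the radial functions on ${\cal C}$ with measure $W du\propto R^mdR$. Its potential tends to zero, so its essential spectrum is non-negative. On the trial function $\xi=1/A$ its quadratic form is
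\begin{equation}\label{trial}
\int_{-\infty}^0\left(\xi'^2-\frac{2\alpha^2P}{A^2}\,\xi^2\right)du=\int_1^\infty\frac{P-2\alpha^2}{A^4}\,dA=1-\alpha^2<0 .
\end{equation}
As $1/A=O(|u|)$ near $u=0$, a cutoff at large $R$ changes this by an arbitrarily small amount. So $H$ has a lowest eigenvalue $-k_*^2<0$. It is simple, and its eigenfunction $\xi_*>0$ decays with all derivatives faster than $e^{-k_*R/2}$.

We now fix the function spaces. Let ${\cal H}^i$ denote the bounded H\"older space $C^{i,1/2}$ of functions on ${\cal C}\times S^1$ which are rotationally symmetric on ${\cal C}$ and even in $\vartheta$. Write $f=\bar f+f^\perp$, where $\bar f$ is the average over $\vartheta$, and put $\delta=k_*/4$. The space ${\cal X}$ consists of the pairs $(a,\eta)$ with $\bar\eta|_{R=1}=0$ and
\[
a^\perp,\eta^\perp\in e^{-\delta R}{\cal H}^2,\qquad
\bar\eta\in{\cal H}^2,\quad {\cal D}\bar\eta\in e^{-\delta R}{\cal H}^0,\qquad
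\bar w\in R^{1-m}{\cal H}^2,\quad {\cal D}\bar w\in R^{-1-m}{\cal H}^0 .
\]
The space ${\cal Y}$ consists of the pairs with
\[
\bar{\cal F}_1\in R^{-1-m}{\cal H}^0,\qquad {\cal F}_1^\perp,{\cal F}_2\in e^{-\delta R}{\cal H}^0 .
\]
Each carries the sum of the indicated norms. The ${\cal H}^i$ are Banach algebras and every term of \eqref{sys} with a $\vartheta$-derivative decays exponentially. Hence \eqref{sys} defines a smooth map ${\cal F}(k,\cdot):{\cal X}\to{\cal Y}$, smooth also in $k$. Its linearization preserves the splitting into averages and $\perp$ parts.

On the averages the linearization is an isomorphism, because it reads
\[
{\cal D}\bar\eta=\bar{\cal F}_2,\qquad {\cal D}\bar w-2(m-1)^2R^{-2}\bar w=\gamma\bar{\cal F}_1-\bar{\cal F}_2 .
\]
The first equation is solved by two integrations from $R=1$, and the solution is bounded since $m>1$. For the second, ${\cal D}R^{1-m}=-(m-1)^2R^{-2m}<0$ shows that multiples of $R^{1-m}$ are barriers. The maximum principle and Schauder estimates then give a unique solution in the required space.

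On the $\perp$ parts, $\Lambda={\cal D}+k_*^2\partial_\vartheta^2$ is an isomorphism from $e^{-\delta R}{\cal H}^2$ to $e^{-\delta R}{\cal H}^0$. Injectivity is the maximum principle. To solve $\Lambda y=f$, we solve $\Lambda Z=\int_0^\vartheta f$ for $Z$ odd in $\vartheta$ and take $y=Z_\vartheta$. The problem for $Z$ is a Dirichlet problem on $0<\vartheta<\pi$. It has the barrier $e^{-\delta R}\cos(\vartheta/2-\pi/4)$, because ${\cal D}e^{-\delta R}\le\delta^2e^{-\delta R}$ and $\delta<k_*/2$. On the $\perp$ parts $L_{k_*}$ is the invertible operator
\[
(a,\eta)\mapsto(\Lambda a,\ \Lambda\eta-2k_*^2a_{\vartheta\vartheta})
\]
plus a term proportional to $R^{-2}w$, which is compact. So $L_{k_*}$ is Fredholm of index zero.

For a Fourier mode of an element of the kernel, \eqref{tri1} and the maximum principle give $\sigma=0$. Then \eqref{tri2} gives $H\xi=-j^2k_*^2\xi$, which forces $j=1$ and $\xi\propto\xi_*$. Conversely, $\sigma=0$ and $\xi=\xi_*$ imply $f_1=f_2=0$. The kernel is therefore spanned by
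\[
x_*=\left(a_*,\ \frac{ca_*-a_*'}{A}\right)\cos\vartheta,\qquad a_*=A\xi_* .
\]
Suppose that $L_{k_*}x=(\partial_kL_k)x_*$ for some $x\in{\cal X}$, and take the $\cos\vartheta$ component. Differentiating the identities \eqref{tri1} and \eqref{tri2} with respect to $\ell$ shows that, for this source, their right-hand sides are $0$ and $-2k_*W\xi_*$. Hence $\sigma=0$ and $(H+k_*^2)\xi=2k_*\xi_*$. Taking the inner product with $\xi_*$ gives a contradiction. The bifurcation theorem therefore applies, and \eqref{sys} has a curve of solutions $\varepsilon x_*+o(\varepsilon)$. They are smooth by elliptic regularity, applied alternately to $a$ and $\eta$.

It remains to verify ${\cal E}_{uv}={\cal E}_{uu}=0$. As in \cite{wiseman} we use the contracted Bianchi identity, which here reduces to
\begin{equation}\label{bianchi}
\partial_u{\cal E}_{uv}=\tfrac12\partial_v{\cal E}_{uu},\qquad \tfrac12\partial_u{\cal E}_{uu}+\partial_v\left(e^{2n}{\cal E}_{uv}\right)=0 .
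\end{equation}
By \eqref{comp}, ${\cal E}_{uv}$ is odd in $v$ and decays exponentially. It is smooth on ${\cal C}\times S^1$, because $\partial_u$ is a smooth vector field on ${\cal C}$. Write ${\cal E}_{uv}=\chi_v$ with $\bar\chi=0$. By \eqref{bianchi}, $\chi_{uu}+(e^{2n}\chi_v)_v$ is independent of $v$, and it has zero average. Thus
\[
{\cal D}\chi+k^2(e^{2a}\chi_\vartheta)_\vartheta=0,
\]
and the maximum principle gives $\chi=0$. So ${\cal E}_{uv}=0$, and ${\cal E}_{uu}$ is constant.

At the horizon $n_u=1$ and $b_u=n_{uv}=0$, so ${\cal E}_{uv}=0$ says that $b$ is constant there. With $\rho=e^u$ the metric is
\[
g=e^{2(n-u)}\left(\rho^2d\tau^2+e^{2b}d\rho^2\right)+e^{2b}dv^2 .
\]
It is therefore smooth at $\rho=0$, with $\kappa_H=e^{-b}$. Hence ${\cal E}^u_u$ is bounded there, and the constant ${\cal E}_{uu}=J{\cal E}^u_u$ is zero. All the field equations hold.

Finally we check the asymptotics. The spatial metric is
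\[
h=e^{4a-2\eta}\,\frac{dr^2}{F}+\frac{4\alpha^4}{\gamma^2}\,e^{2a-2\eta}\,r^{2/\alpha^2}dv^2 .
\]
At infinity $a\to a_\infty$ and $\eta\to\gamma a_\infty$ for some constant $a_\infty$. Integrating ${\cal D}\bar\eta$ and ${\cal D}\bar w$ once shows that $R\partial_R\bar\eta$ and $R\partial_R\bar w$ tend to zero, while the $\perp$ parts decay exponentially. So the solution is asymptotic to \eqref{ground} in the radial coordinate $e^{\alpha^2a_\infty}r$, with $\theta$ a constant multiple of $v$. On the horizon
\begin{equation}\label{lump}
\psi=\varepsilon\,\alpha\,\xi_*(1)\cos\vartheta+o(\varepsilon),
\end{equation}
which is not constant for small $\varepsilon\ne0$. The metric determines $\psi$ through ${\rm Ric}^\tau_\tau=-U$, so neither the scalar field nor the metric is circularly symmetric. This proves (ii).

\section{Conclusions and Summary}

We have shown that static black holes in $2+1$ gravity with the potential \eqref{pot} are necessarily circular if and only if $\alpha\le1$. The solution \eqref{ss} belongs to the last coupling for which this is true. Its only regular static counterparts with the same asymptotics are the black holes
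\[
ds^2=r(r-r_h)\,dt^2-\frac{r\,dr^2}{r-r_h}-r^2d\theta^2
\]
and, when $\theta$ has period $4\pi$, the solitons \eqref{soliton}. The specific heat of \eqref{bh} changes sign at $\alpha=1$. For static solutions of this model our results are thus a non-linear form of the link between thermodynamics and horizon instabilities proposed in \cite{mitra} and tested numerically in \cite{go}.

Both results carry over to higher dimensions through the standard reductions \cite{cr,gsst}. For $\alpha^2=1+1/m$ with integer $m\ge2$, the metric
\[
e^{-2\psi/\alpha}ds^2-(m+1)^2e^{2\psi/(m\alpha)}d\Omega_m^2
\]
solves the vacuum Einstein equations in $m+3$ dimensions, and the ground state lifts to Minkowski space times a circle. By \eqref{lump} the radius of the sphere varies along the horizon. So (ii) proves that static non-uniform black strings exist in every dimension from five upwards, branching off at the Gregory-Laflamme point.

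For $\alpha^2=p/(p+1)$ with integer $p\ge1$, the metric
\[
e^{-2\alpha\psi}ds^2-e^{2\alpha\psi/p}\left(dy_1^2+\dots+dy_p^2\right)
\]
is Einstein with a negative cosmological constant. Statement (i) gives uniqueness of the toroidal Kottler black hole within this class in $p+3$ dimensions, where \cite{hw} treats $3+1$ dimensions without symmetry. Such a conclusion is not automatic, since symmetries of conformal infinity need not extend to the interior in higher dimensions \cite{delay}.

We have not treated rotating solutions, degenerate horizons or dynamical stability, and the non-circular family has been constructed only near its bifurcation point.

\end{document}
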